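\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ord}{ord}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[A criterion for embeddability into hyperquadrics]{A criterion for embeddability into hyperquadrics and sharp nonembeddability results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a Levi-nondegenerate real-analytic hypersurface to have an open piece that embeds transversally into a hyperquadric of prescribed dimension and signature. We replace the factorial growth in Zaitsev's nonembeddable examples by superlinear growth, which is optimal, and answer his question about the example of Huang, Ji and Yau. We also find the exact embedding dimension of a generic real-algebraic hypersurface of any degree and dimension.
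\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hyperquadrics are the flat models of Levi-nondegenerate CR geometry, and it is natural to ask which real hypersurfaces can be realized inside them. Every Levi-nondegenerate real-algebraic hypersurface can, by a theorem of Webster \cite{W78}. Most real-analytic ones cannot, by the work of Forstneri\v c \cite{Fo86,Fo04} and Faran \cite{Fa}. The first explicit nonembeddable examples, such as
$$\Im w=z\bar z+\Re\sum_{k\ge2}z^k\bar z^{(k+2)!},$$
are due to Zaitsev \cite{Z08}. He showed that an embedding forces polynomial relations among the derivatives of the defining function along a Segre variety. Kossovskiy and Xiao \cite{KX} later showed that it forces a universal differential equation. Both conditions are necessary ones, and finding a condition that is also sufficient is Problem~1 in \cite{KX}.

Our main result, Theorem~\ref{main}, gives such a condition, for each dimension and signature of the target. It is again a polynomial relation among derivatives of the defining function, now taken along chains of Segre varieties. We begin with its concrete applications. Throughout the paper, \emph{embeddable} means transversally holomorphically embeddable. We call $M$ \emph{nowhere embeddable} if no nonempty open subset of $M$ is embeddable into a hyperquadric of any dimension.

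\begin{Thm}\label{growth}
Let a real hypersurface $M\subset\C^2$ be given by a convergent real-valued series
\begin{equation}\label{series}
\Im w=\sum_{k\ge1,\;l\ge0}\varphi_{kl}(\bar z)\,z^k(\Re w)^l,
\end{equation}
where the $\varphi_{kl}$ are polynomials and $\varphi_{10}'(0)\ne0$. With the convention $\deg0=0$, put
$$d_k:=\deg\varphi_{k0},\qquad d'_k:=\max\{\deg\varphi_{jl}: l\ge1,\ j+l\le k\},\qquad k\ge2.$$
If $\sup_k(d_k-d'_k)/k=\infty$, then a neighborhood of $0$ in $M$ is nowhere embeddable.
\end{Thm}

This contains \cite[Theorem 1.1]{Z08}, where $d_k=(k+2)!$ and $d_k'\le k!$. In the absence of terms with $\Re w$ we obtain:

\begin{Cor}\label{lac}
Let $m_k>k$ be integers with $\sup_k m_k/k=\infty$, for instance $m_k=k^2$. Then the hypersurface
$$\Im w=z\bar z+\Re\sum_{k\ge2}z^k\bar z^{m_k}$$
is nowhere embeddable near $0$.
\end{Cor}

The growth rate is optimal. For $m_k=Ck$, with any integer $C\ge2$, the hypersurface is real-algebraic and hence embeddable.

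Our method also yields examples in closed form.

\begin{Thm}\label{elem}
The following strongly pseudoconvex hypersurfaces in $\C^2$ are nowhere embeddable:
\begin{enumerate}
\item[(a)] $\Im w=e^{|z|^2}-1$;
\item[(b)] $|w|^2+e^{|z|^2}=3$;
\item[(c)] $\Im w=(\Im z)^\lambda$, $\Im z>0$, where $\lambda$ is a real irrational number.
\end{enumerate}
Moreover, a germ of a holomorphic map sending one of them into a real-algebraic set sends a full neighborhood in $\C^2$ into that set.
\end{Thm}

Huang, Ji and Yau \cite{HJY} proved that (a) is not equivalent to a real-algebraic hypersurface; see also \cite{GK}. Whether it is embeddable into one of higher dimension was left open in \cite[\S1]{Z08}. Example (b) is compact and strongly convex; a compact example built from the factorial series appears in \cite{HZ}. Example (c) is homogeneous.

We next turn to real-algebraic hypersurfaces, for which the question is the least dimension of the target. Kossovskiy and Xiao gave the first effective lower bound for generic hypersurfaces of a given degree \cite[Problem 3 and Theorem 2]{KX}. We find the exact value. Put
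\begin{equation}\label{R}
R(n,k):=\binom{n+1+\lfloor k/2\rfloor}{n+1}+\binom{n+1+\lfloor (k-1)/2\rfloor}{n+1}.
\end{equation}

\begin{Thm}\label{generic}
Let $n\ge1$ and $k\ge2$. Let $\rho(Z,\bar Z)$ be a Zariski generic real polynomial of degree $k$ on $\C^{n+1}$, and let $p$ be any smooth Levi-nondegenerate point of $M=\{\rho=0\}$. Then the germ $(M,p)$ is embeddable into a hyperquadric in $\C^{N}$ if and only if $N\ge R(n,k)-1$.
\end{Thm}

In $\C^2$ the least dimension is thus $\lfloor k^2/4\rfloor+k$. For comparison, \cite{KX} excludes the target $\C^3$ for $k\ge18$. By Theorem~\ref{generic} it is excluded exactly for $k\ge3$, and degree $18$ requires $\C^{99}$. For sphere targets there are further obstructions of a different nature, see \cite{HZ,HX}.

Several ideas in the proofs have earlier sources. Differentiating the mapping equation along Segre varieties is the starting point of \cite{Z08,KX}, and iterated Segre maps are due to Baouendi, Ebenfelt and Rothschild \cite{BER}. Our double orthogonal complement is a linear version of the double reflection in \cite{Z99,Me}. For sphere targets, continuation of maps along paths goes back to Pinchuk; see Mir and Zaitsev \cite{MZ} for general results, obtained from a parametrization of such maps. Ranks of multiples of powers of a Hermitian form were bounded by means of initial forms in \cite{DL,AL}, and we use initial forms in Lemma~\ref{model}.

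In \S\ref{prelim} we state the criterion and an obstruction that follows from it, and deduce Theorems~\ref{growth} and~\ref{elem}. The linear algebra behind the criterion is developed in \S\ref{linear} and applied in \S\ref{appl}. There we also show that a hypersurface can be embeddable at generic points without being so at all points. Theorem~\ref{generic} is proved in \S\ref{alg}.

\section{Preliminaries and further results}\label{prelim}

Let $M\subset\C^{n+1}$, $n\ge1$, be a Levi-nondegenerate real-analytic hypersurface with local defining function $\rho(Z,\bar Z)$. Its complexification $\cM$ is given locally by $\rho(Z,\zeta)=0$. We identify $p\in M$ with $(p,\bar p)\in\cM$. Then $M$ is a uniqueness set for holomorphic functions on $\cM$. We write $\bar f(\zeta):=\overline{f(\bar\zeta)}$. The \emph{rank} of a holomorphic germ $F(Z,\zeta)$ is the least number of terms in a representation $F=\sum f_j(Z)g_j(\zeta)$ with holomorphic $f_j,g_j$.

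For signs $\eps=(\eps_1,\dots,\eps_r)\in\{\pm1\}^r$ consider the bilinear form $\la u,u'\ra:=\sum\eps_ju_ju'_j$. When both signs occur, it defines the hyperquadric
$$\HH_\eps:=\{[u]\in\mathbb P^{r-1}:\la u,\bar u\ra=0\}.$$
Locally these are the hypersurfaces $\Im w=h(z,\bar z)$ in $\C^{r-1}$ with $h$ a nondegenerate Hermitian form. A holomorphic map sending $M$ into a hypersurface is \emph{transversal} if it pulls back defining functions to defining functions. The following reformulation is standard.

\begin{Lem}\label{reform}
The germ $(M,p)$ is embeddable into $\HH_\eps$ if and only if it has a defining function $\la f,\bar f\ra$ with $f$ a holomorphic $\C^r$-valued germ.
\end{Lem}

\begin{proof}
Necessity is clear. Suppose $\rho=\la f,\bar f\ra$ is a defining function. Then $f(p)\ne0$, and $[f]$ is a transversal map into $\HH_\eps$. Let $X$ be a $(1,0)$ vector at $p$ annihilated by $d[f]$. Multiplying $f$ by a unit, we may assume $Xf=0$. Then $\partial\rho(X)=0$ and $\partial\bar\partial\rho(X,\cdot)=0$, so $X=0$ by Levi-nondegeneracy.
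\end{proof}

Since components of $f$ may vanish identically, allowing degenerate forms $h$ does not lower the embedding dimension.

Fix $p\in M$ and holomorphic coordinates $Z=(z,w)\in\C^n\times\C$ vanishing at $p$, with $\rho_w(0)\ne0$. Writing $\zeta=(\chi,\tau)$, we can describe $\cM$ by either of the equations
$$w=Q(z,\chi,\tau),\qquad \tau=\bar Q(\chi,z,w).$$
Define the Segre maps
$$\xi(\chi):=(\chi,\bar Q(\chi,0,0)),\qquad v(z,\chi):=\big(z,Q(z,\xi(\chi))\big).$$
Both $(0,\xi(\chi))$ and $(v(z,\chi),\xi(\chi))$ lie in $\cM$, that is,
\begin{equation}\label{chain}
Q(0,\xi(\chi))=0,\qquad \big(\chi,\bar Q(\chi,v(z,\chi))\big)=\xi(\chi).
\end{equation}
By the \emph{Segre jets} of $M$ at $p$ we mean the holomorphic germs at $0\in\C^{2n}$ given by
\begin{equation}\label{jets}
(\partial^\gamma Q)(0,\xi(\chi)),\quad 0\ne\gamma\in\N^{2n+1},\qquad
\bar Q_{\chi^\alpha}(\chi,v(z,\chi)),\quad 0\ne\alpha\in\N^n.
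\end{equation}
We give them the weights $|\gamma|$ and $|\alpha|$ respectively. Finally, near $0\in\C^{2n}$ put
$$\widehat M:=\{(z,\chi): z\ne0,\ v(z,\chi)\in M\}.$$

\begin{Lem}\label{sub}
Near $0$, the map $v$ is a submersion wherever $z\ne0$. The set $\widehat M$ is a smooth real hypersurface with $0$ in its closure.
\end{Lem}

\begin{proof}
Levi-nondegeneracy means that $\chi\mapsto Q_z(0,\xi(\chi))$ is locally biholomorphic. By \eqref{chain} we therefore have $\partial_\chi[Q(z,\xi(\chi))]=A(z,\chi)z$ with $A(0,0)$ invertible. This gives the first assertion and the smoothness of $\widehat M$. For small $\chi\ne0$, the complex hypersurface $z\mapsto v(z,\chi)$ passes through $0$ and is not tangent to $M$ there. It thus meets $M$ at points with arbitrarily small $z\ne0$.
\end{proof}

\begin{Thm}\label{main}
Let $M\subset\C^{n+1}$ be a connected Levi-nondegenerate real-analytic hypersurface, let $p\in M$ be arbitrary, and let $\HH_\eps\subset\mathbb P^{r-1}$ be a hyperquadric. The following are equivalent:
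\begin{enumerate}
\item[(i)] Some nonempty open subset of $M$ is embeddable into $\HH_\eps$.
\item[(ii)] The germ $(M,p')$ is embeddable into $\HH_\eps$ for all $p'$ in a dense open subset of $M$.
\item[(iii)] There are polynomials $P_1,\dots,P_r$ in the Segre jets at $p$, with constant coefficients, such that $h:=\sum\eps_j|P_j|^2$ satisfies
$$h\equiv0\quad\text{and}\quad dh\not\equiv0\qquad\text{on the germ of $\widehat M$ at $0$.}$$
\end{enumerate}
If these conditions hold, then for all $p$ in a dense open subset of $M$ the $P_j$ can be chosen of weight at most $r^3$.
\end{Thm}

Here $dh$ is the full differential of $h$ on $\C^{2n}$.

\begin{Rem}
Condition (iii) contains no unknown functions. Let $\Phi$ be the column of all monomials in the jets \eqref{jets} up to a given weight. The Hermitian matrices $C$ with $\Phi^*C\Phi=0$ on $\widehat M$ form a finite-dimensional real vector space, and those for which the differential also vanishes form a subspace. The condition asks for an element outside this subspace whose numbers of positive and negative eigenvalues are at most those of $\la\cdot,\bar\cdot\ra$.
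\end{Rem}

\begin{Rem}\label{limit}
Forstneri\v c \cite[Problem 2.5]{Fo04} asked whether embeddability into algebraic models propagates. For hyperquadrics it propagates to a dense open set by (ii), but not to every point, by Proposition~\ref{except}. In particular, Theorem~\ref{main} does not decide embeddability at a prescribed point of the remaining nowhere dense set.
\end{Rem}

When the target is not prescribed, the criterion takes a simpler form.

\begin{Cor}\label{any}
For $M$ and $p$ as in Theorem~\ref{main}, the following are equivalent:
\begin{enumerate}
\item[(a)] Some nonempty open subset of $M$ is embeddable into some hyperquadric.
\item[(b)] Some polynomial in the Segre jets at $p$ and their conjugates vanishes on $\widehat M$ near $0$, but not on a neighborhood of $0$ in $\C^{2n}$.
\item[(c)] At some point of $M$ there is a nonzero germ of finite rank vanishing on $\cM$.
\item[(d)] At every point of $M$ there is such a germ.
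\end{enumerate}
\end{Cor}

For the examples we use the following consequence. It concerns the series
$$q(z,\chi):=Q(z,\xi(\chi))=\sum_{|\alpha|\ge1}q_\alpha(\chi)z^\alpha,$$
whose graphs $w=q(z,\chi)$ are the Segre varieties through $p$.

\begin{Pro}\label{obstr}
Suppose that $M$ satisfies the conditions of Corollary~\ref{any}, and let $\Lambda$ be the $\C$-algebra generated by $1$ and the $q_\alpha$. Then there is a nonzero finite sum $F=\sum\lambda_jf_j(z,w)$ with $\lambda_j\in\Lambda$ and $f_j\in\C\{z,w\}$ such that $F(z,q)=0$.
\end{Pro}

These three results are proved in \S\ref{appl}. We now deduce the first two theorems of the introduction. The first proof adapts the classical argument for Eisenstein's theorem on algebraic power series.

\begin{proof}[Proof of Theorem~\ref{growth}]
Shrink $M$ so that it is connected and Levi-nondegenerate. Here $\xi(\chi)=(\chi,0)$, and \eqref{series} gives
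\begin{equation}\label{rec}
\frac{q_k}{2i}=\varphi_{k0}+\sum_{j,l\ge1,\ j+l\le k}\varphi_{jl}\,[z^{k-j}](q/2)^l,
\end{equation}
where $[z^i]$ denotes the coefficient of $z^i$. Hence all $q_k$ are polynomials. Suppose that an open piece of $M$ is embeddable. We shall show that $\deg q_k\le Ck$ for some $C$. By \eqref{rec} this implies $d_k\le d'_k+Ck$, contrary to the hypothesis.

Take $F$ from Proposition~\ref{obstr}. Its Taylor coefficients in $(z,w)$ are polynomials in $\chi$ of bounded degree. Since $F\ne0$, the series $(\partial_w^jF)(z,q)$ do not all vanish. Replacing $F$ by one of its $w$-derivatives, we may assume that
$$F(z,q)=0,\qquad F_w(z,q)=c(\chi)z^m+O(z^{m+1}),\qquad 0\ne c\in\C[\chi].$$
Write $q=T+z^{m+1}y$, where $T=\sum_{k\le m+1}q_kz^k$ and $y=\sum_{k\ge1}y_kz^k$. For an indeterminate $Y$, Taylor's formula gives
$$F(z,T+z^{m+1}Y)=F(z,T)+cz^{2m+1}Y+O(z^{2m+2}).$$
Setting $Y=y$ shows that $F(z,T)=O(z^{2m+2})$. Therefore
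$$F(z,T+z^{m+1}Y)=z^{2m+1}\Big(cY-\sum_{i\ge1,\ j\ge0}H_{ij}(\chi)z^iY^j\Big).$$
Let $d$ bound the degrees of the coefficients of $F$ and $T$. Since $T$ is divisible by $z$, we have $\deg H_{ij}\le d(i+2m+2)\le Ci$ with $C:=d(2m+3)$. Now
$$cy_k=\sum_{i\ge1,\ j\ge0}H_{ij}\,[z^{k-i}]y^j,$$
and induction gives $\deg y_k\le Ck$. As $y_k=q_{m+1+k}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{elem}]
Each hypersurface is connected. We choose a point $(z_0,w_0)$ on it such that the Segre varieties through this point are
$$w-w_0=t(\chi)\,\psi\big(s(\chi)(z-z_0)\big),\qquad \chi\text{ near }\bar z_0,$$
where $s,t$ are algebraically independent over $\C$ and $\psi$ is a transcendental germ with $\psi(0)=0$. In (a) and (b) take $z_0=1$. Then $\psi(x)=e^x-1$ and $s=\chi$, while $t=2ie^\chi$ in (a) and $t=-w_0e^\chi/(3-e^\chi)$ in (b). In (c) take $z_0=i$ and put $\sigma=(i-\chi)/(2i)$. Then $\psi(x)=(1+x)^\lambda-1$, $s=1/(2i\sigma)$ and $t=2i\sigma^\lambda$.

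Translate $(z_0,w_0)$ to $0$ and suppose that an open piece is embeddable. Since $\Lambda\subset\C[s,t]$, Proposition~\ref{obstr} gives a nonzero $F(z,w;s,t)$, polynomial in $(s,t)$, with
$$F(z,t\psi(sz);s,t)=0.$$
Each Taylor coefficient in $z$ of the left side is a polynomial in $(s,t)$. By algebraic independence, the identity therefore holds for all complex numbers $|s|,|t|\le2$ and all small $z$. Fix a small $(z,w)$ with $0<|w|<|\psi(z)|$ for which the polynomial $F(z,w;\cdot,\cdot)$ is nonzero. For $s$ near $1$ we may take $t=w/\psi(sz)$, and obtain $F(z,w;s,w/\psi(sz))=0$. Hence $\psi$ is algebraic, a contradiction.

Finally, let $H$ send a piece of the hypersurface into the zero set of a polynomial $\rho'$. Then $\rho'(H(Z),\bar H(\zeta))$ has finite rank and vanishes on $\cM$. By Corollary~\ref{any} it is identically zero.
\end{proof}

\begin{Rem}
The function $\varphi=e^{z\bar z}-1$ satisfies $\varphi_z\varphi_{z^k}=\varphi_{z^2}\varphi_{z^{k-1}}$ for all $k\ge3$. These are relations of the kind required in \cite[Corollary 2.3]{Z08} for an embedding in codimension one, including the weight bounds. Thus those relations are not sufficient, even when they hold at every point.
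\end{Rem}

\section{Linear algebra along Segre varieties}\label{linear}

In this section the signs $\eps$ are arbitrary and may all be equal.

\subsection{Orthogonal complements}
Shrink $\cM$ so that its projections to $Z$ and to $\zeta$ are submersions. We call the fibers of both projections \emph{leaves}. For $x=(Z_0,\zeta_0)\in\cM$, let $\cK_x$ and $\cK'_x$ be the fields of meromorphic germs in $Z$ at $Z_0$ and in $\zeta$ at $\zeta_0$. Both embed into the field of meromorphic germs on $\cM$ at $x$. For a $\cK_x$-subspace $E\subset\cK_x^r$ put
$$E^\perp:=\{g\in(\cK'_x)^r:\ \la e,g\ra=0\text{ on }\cM\text{ for all }e\in E\}.$$
Define $G^\perp\subset\cK^r_x$ for $G\subset(\cK_x')^r$ in the same way. These operations reverse inclusions and satisfy $E\subset E^{\perp\perp}$. Hence $E^{\perp\perp\perp}=E^\perp$.

After reordering coordinates, $\cM$ is near $x$ both a graph $w=Q(z,\zeta)$ and a graph $\tau=\widetilde Q(\chi,Z)$ over polydiscs. At points of $M$ we take $\widetilde Q=\bar Q$. For holomorphic vectors $e_i(Z)$ and $g_j(\zeta)$ write
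$$e_{i,\alpha}(z,\zeta):=\partial_z^\alpha\big[e_i(z,Q(z,\zeta))\big],\qquad
g_{j,\alpha}(\chi,Z):=\partial_\chi^\alpha\big[g_j(\chi,\widetilde Q(\chi,Z))\big].$$

\begin{Lem}\label{dim}
Let $E$ be spanned by holomorphic vectors $e_1,\dots,e_s$, and write $Z_0=(z_0,w_0)$.
\begin{enumerate}
\item[(a)] The span in $\C^r$ of all $e_{i,\alpha}(z,\zeta)$ does not depend on $z$. Denote its generic dimension by $m$.
\item[(b)] $E^\perp$ is the solution space of the equations $\la e_{i,\alpha}(z_0,\zeta),g\ra=0$ for all $i,\alpha$, and $\dim E^\perp=r-m$.
\item[(c)] If $0<m<r$, the vectors with $|\alpha|\le r-2$ already have generic rank $m$ on $\cM$.
\end{enumerate}
The same holds with the roles of $Z$ and $\zeta$ exchanged.
\end{Lem}

\begin{proof}
The span in (a) is the span of the values of the $e_i$ on the leaf with the given $\zeta$. Part (b) follows from (a) and the Taylor expansion of $\la e_i,g\ra$ in $z-z_0$. For (c), let $W_j$ be the span of the $e_{i,\alpha}$ with $|\alpha|\le j$ over the meromorphic germs on $\cM$. If $W_j=W_{j+1}$, then $W_j$ is stable under $\partial_z$, and the sequence is constant from then on. Since $1\le\dim W_j\le r-1$, this happens for some $j\le r-2$.
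\end{proof}

A \emph{dual pair} at $x$ is a pair of nonzero subspaces $(E,G)$ with $E^\perp=G$ and $G^\perp=E$. Generic ranks do not change when the base point moves slightly. Hence, by Lemma~\ref{dim}(b), holomorphic bases of $E$ and $G$ define a dual pair at every point of $\cM$ near $x$. Viewing $E$ and $G$ as germs of meromorphic maps into Grassmannians, we can speak of analytic continuation of dual pairs along paths in $\cM$. As usual, the continuation is unique when it exists, and is stable under small deformations of the path.

\subsection{Continuation of dual pairs}

\begin{Pro}\label{cont}
A dual pair at a point of $M$ can be continued along every path in $M$ starting at that point.
\end{Pro}

\begin{proof}
First consider a path $x(t)=(Z_0,\zeta(t))$ in a leaf and a dual pair $(E,G)$ at $x(0)$. The space $E$ makes sense at each $x(t)$; let $G_t$ be its complement there. By Lemma~\ref{dim}(b), $\dim G_t$ is constant. A holomorphic basis of $G_t$ is therefore a basis of $G_{t'}$ for $t'$ near $t$. By the same lemma, $\dim G_t^\perp$ is constant. Since $G_t^\perp\supset E$ with equality for $t=0$, all $(E,G_t)$ are dual pairs. The other family of leaves is treated in the same way. Thus dual pairs can be continued along every \emph{chain}, meaning a path made of finitely many pieces, each lying in a leaf.

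Now take any point of $M$ as the origin. We construct a continuous family of chains $c_y$ from $0$ to the points $y$ of a neighborhood $W$ of $0$ in $\cM$. The point
$$\Theta(z,\chi,\chi'):=\big(v(z,\chi);\ \chi',\bar Q(\chi',v(z,\chi))\big)\in\cM$$
is joined to $0$ by a chain through $(0,\xi(\chi))$ and $(v(z,\chi),\xi(\chi))$ that depends continuously on the parameters. Fix a small $z^0\ne0$. By Lemma~\ref{sub}, $\Theta$ is a submersion at $(z^0,0,0)$. A local section of $\Theta$ gives a continuous family of chains from $0$ to all points near $\Theta(z^0,0,0)$. In the coordinates $(z,\zeta)$ on $\cM$ the latter point is $(z^0,0)$. Appending the segment from $(z,\zeta)$ to $(z-z^0,\zeta)$, which lies in a leaf, gives the required family.

Continuing a dual pair at $0$ along all the $c_y$ yields a single-valued analytic family of dual pairs on $W$, by stability under deformation. Every dual pair at a point $y\in W$ belongs to such a family, because it can first be continued backwards along $c_y$. Hence dual pairs can be continued along all paths in $W$. A path in $M$ is covered by finitely many such neighborhoods.
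\end{proof}

\subsection{Parametrization by the Segre jets}
Call a point \emph{regular} for a dual pair $(E,G)$ if two conditions hold. First, $E$ and $G$ have holomorphic bases $e_i$ and $g_j$, each linearly independent at that point. Second, the families $e_{i,\alpha}$ and $g_{j,\alpha}$ with $|\alpha|\le r-2$ have ranks $r-\dim G$ and $r-\dim E$ there. By the Leibniz and chain rules, the second condition does not depend on the choice of such bases or of coordinates. By Lemma~\ref{dim}, all points outside a proper complex-analytic subset of $\cM$ are regular. So the regular points are open and dense in the part of $M$ where the pair is defined.

\begin{Pro}\label{param}
Let $(E,G)$ be a dual pair at $0\in M$, and let $e_1,\dots,e_s$ be a holomorphic basis of $E$. Over the field of meromorphic germs in $(z,\chi)$, the span of the $e_i\circ v$ has a basis $P^1,\dots,P^s$ whose entries are polynomials in the Segre jets at $0$. If $0$ is regular, these polynomials can be chosen of weight at most $r^3$.
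\end{Pro}

\begin{proof}
Let $\mathcal R$ be the ring of polynomials in the functions $(\partial^\gamma Q)(0,\zeta)$, $\gamma\ne0$, with coefficients of the form $c(Q(0,\zeta))$, $c\in\C\{w\}$. Give these functions weight $|\gamma|$ and the coefficients weight $0$. Differentiation in $\zeta$ preserves $\mathcal R$ and raises weights by at most one. By \eqref{chain}, the substitution $\zeta=\xi(\chi)$ makes the coefficients constant. It therefore turns elements of $\mathcal R$ into polynomials in the Segre jets.

The entries of $e_{i,\alpha}(0,\zeta)$ lie in $\mathcal R$ and have weight at most $|\alpha|$. By Lemma~\ref{dim}(b) and Cramer's rule, $G$ has a basis $g_j$ whose nonzero entries are, up to sign, minors of size at most $r-1$ in these vectors. In particular $g_j\in\mathcal R^r$. For this basis consider the system
\begin{equation}\label{system}
\la u,\ g_{j,\alpha}(\chi,v(z,\chi))\ra=0\qquad\text{for all }j,\alpha.
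\end{equation}
By the chain rule and \eqref{chain}, its coefficients are polynomials in the derivatives of $g_j$ at $\xi(\chi)$ and in the functions $\bar Q_{\chi^\beta}(\chi,v(z,\chi))$. Hence they are polynomials in the Segre jets.

By Lemma~\ref{dim}, the rank of \eqref{system} at $(z,\chi)$ depends only on $Z=v(z,\chi)$, and equals $r-s$ for generic $Z$. Since $v$ is generically a submersion, the system has generic rank $r-s$, and its solutions $e_i\circ v$ are independent. So they span the solution space. Cramer's rule now gives the basis $P^i$.

If $0$ is regular, we use in the first step only $|\alpha|\le r-2$ and a minor of maximal size that is nonzero at $0$. Then the $g_j(0)$ are independent, and the $g_j$ have weight at most $(r-1)(r-2)$. By regularity, $|\alpha|\le r-2$ also suffices in \eqref{system}. The coefficients then have weight at most $(r-1)(r-2)+2(r-2)=(r+1)(r-2)$, and the minors have weight at most $(r-1)(r+1)(r-2)<r^3$.
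\end{proof}

\section{Applications to embeddings}\label{appl}

\subsection{Proof of the criterion}
Let $(E,G)$ be a dual pair at a point of $M$, and let $e_i$ be a holomorphic basis of $E$. Call the pair \emph{admissible} if
\begin{equation}\label{adm}
\la e_i(Z),\bar e_j(\zeta)\ra=a_{ij}(Z,\zeta)\,\rho(Z,\zeta)
\end{equation}
with holomorphic $a_{ij}$ that do not all vanish identically on $\cM$. This property does not depend on the basis. By the identity theorem it is preserved under continuation along paths in $M$. On $M$ the matrix $(a_{ij})$ is Hermitian, and it is nonzero on a dense open set.

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (i), and let $\la f,\bar f\ra$ be a defining function at some $x\in M$. Put
$$G:=(\cK_xf)^\perp,\qquad E:=G^\perp.$$
Then $\bar f\in G$ and $f\in E$, and $(E,G)$ is a dual pair. Conjugation commutes with taking complements, so $\bar f\in G$ implies
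$$E\subset(\cK'_x\bar f)^\perp=\bar G.$$
Thus $\bar E\subset G$, which gives \eqref{adm}. Since $f\in E$ and $\la f,\bar f\ra/\rho$ is a unit, the $a_{ij}$ do not all vanish on $\cM$. So the pair is admissible. By Proposition~\ref{cont}, \emph{there is an admissible pair at every point of $M$.}

At a point where $(a_{ij})\ne0$, some constant linear combination $e$ of the $e_i$ gives a defining function $\la e,\bar e\ra$. By Lemma~\ref{reform} this proves (ii).

To prove (iii), apply Proposition~\ref{param} to an admissible pair at $p$. We have $P^i=\sum_j\lambda_{ij}\,e_j\circ v$ with an invertible meromorphic matrix $(\lambda_{ij})$. Proper complex-analytic sets are nowhere dense in the real hypersurface $\widehat M$, and $v\colon\widehat M\to M$ is open. Hence, at the points of a dense open subset of $\widehat M$ near $0$, the matrix $(\lambda_{ij})$ is holomorphic and invertible and $(a_{ij}(v,\bar v))\ne0$. Near such points
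$$\la P^i,\overline{P^j}\ra=b_{ij}\,\rho(v,\bar v)$$
with a nonzero Hermitian matrix $(b_{ij})$. By continuity, $h=\la P,\bar P\ra$ vanishes on $\widehat M$ for every constant linear combination $P$ of the $P^i$. By polarization, one of the finitely many vectors $P^i$, $P^i+P^j$, $P^i+\sqrt{-1}\,P^j$ gives $dh\ne0$ along a sequence in $\widehat M$ tending to $0$. This proves (iii). The weight bound holds whenever $p$ is regular for some admissible pair, and such points form a dense open set.

Clearly (ii) implies (i). Finally assume (iii), and choose $y\in\widehat M$ close to $0$ with $dh(y)\ne0$. Near $y$, the function $h$ is a nonvanishing multiple of $\rho(v,\bar v)$. Let $\sigma$ be a local holomorphic section of $v$ through $y$. Then $h\circ\sigma=\sum\eps_j|P_j\circ\sigma|^2$ is a defining function of $M$ at $v(y)$, and (i) follows from Lemma~\ref{reform}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{any}]
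Condition (a) implies (b) by Theorem~\ref{main}, and (d) by the existence of admissible pairs at all points. Clearly (d) implies (c). Let $h$ be a polynomial as in (b). Near a point of $\widehat M$ the local sections $\sigma$ of $v$ fill an open set, so $h\circ\sigma\not\equiv0$ for one of them. The complexification of $h\circ\sigma$ gives (c).

Now let $F$ be as in (c). Write $F=a\rho^j$ with $j\ge1$ and $a\not\equiv0$ on $\cM$. Then $\partial_w^{j-1}F=a'\rho$ has finite rank, and $a'=j!\,a\rho_w^{j-1}$ on $\cM$. At a nearby point of $M$ where $a'\ne0$, the real or the imaginary part of $a'\rho$ is a defining function. It is a Hermitian form in finitely many holomorphic functions. Diagonalizing this form and applying Lemma~\ref{reform} gives (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{obstr}]
By Corollary~\ref{any}(d), a nonzero germ $\sum_{j=1}^rf_j(Z)g_j(\zeta)$ at $0$ vanishes on $\cM$. We may take the $f_j$ linearly independent over $\C$. By Lemma~\ref{dim}(b), all $r\times r$ minors of the vectors $\partial^\alpha_z[f(z,Q(z,\zeta))]_{z=0}$ vanish identically in $\zeta$. For $\zeta=\xi(\chi)$ these vectors have entries in the integral domain $\Lambda$. So they are annihilated by a nonzero $(\lambda_1,\dots,\lambda_r)\in\Lambda^r$, and $F=\sum\lambda_jf_j$ has the required properties.
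\end{proof}

\subsection{Exceptional points}
We now show that the dense open set in Theorem~\ref{main}(ii) need not be all of $M$, even if the target is allowed to vary.

\begin{Pro}\label{except}
The hypersurface
$$\Im w=\frac{e^z-e^{\bar z}}{z-\bar z}$$
is real-analytic and strongly pseudoconvex near $p=(0,i)$. At all nearby points with $\Im z\ne0$ it is locally embeddable into a hyperquadric in $\C^3$. Its germ at $p$ is not embeddable into any hyperquadric.
\end{Pro}

\begin{proof}
The right side is $\varphi(z,\bar z)=\sum_{j,k\ge0}z^j\bar z^k/(j+k+1)!$, so $\varphi_{z\bar z}(0)=1/6$. Where $\Im z\ne0$, the function $\Im z\,\Im w-\Im e^z$ is a defining function of rank at most $4$. This proves the first two assertions.

Translate $p$ to $0$, so that $q=2i(\varphi(z,\chi)-\varphi(0,\chi))$. Suppose there is a defining function of finite rank at $0$. Its restriction to $\zeta=\xi(\chi)$ is a finite sum $F=\sum f_j(z,w)g_j(\chi)$ with $F(z,q,\chi)=0$ and $F_w(0)\ne0$.

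Since $e^\chi$ is transcendental over $\C(\chi)$, the field of meromorphic germs in $\chi$ has a $\C(\chi)$-linear derivation $\delta$ with $\delta e^\chi=1$. Let $\delta$ act coefficientwise on formal power series in $z$. As $q$ is divisible by $z$, the chain rule applies and gives
$$F_w(z,q,\chi)\,\delta q+\sum f_j(z,q)\,\delta g_j=0.$$
The factor $F_w(z,q,\chi)$ is a unit in $\C\{\chi\}[[z]]$. Hence the coefficients of $\delta q$ have poles of bounded order at $\chi=0$. But $\varphi=(e^\chi-e^z)\sum_{k\ge0}z^k\chi^{-k-1}$, so $\delta q=2i\sum_{k\ge1}z^k\chi^{-k-1}$. This is a contradiction.
\end{proof}

\section{The embedding dimension of generic algebraic hypersurfaces}\label{alg}

Fix $n\ge1$ and $k\ge2$, and put $\nu:=n+1$ and $R:=R(n,k)$. Let $\cP_k$ be the space of complex polynomials of degree at most $k$ in $(Z,\zeta)\in\C^\nu\times\C^\nu$. The real polynomials form a real form of $\cP_k$, so they are Zariski dense in it. Every monomial $Z^\alpha\zeta^\beta\in\cP_k$ has $|\alpha|\le\lfloor k/2\rfloor$ or $|\beta|\le\lfloor(k-1)/2\rfloor$. Grouping terms accordingly gives
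\begin{equation}\label{upper}
\rk\rho\le R\qquad\text{for all }\rho\in\cP_k.
\end{equation}
We must show that for generic $\rho$ no local analytic multiple has smaller rank. We first reduce to polynomial multiples of bounded degree, and then specialize $\rho$.

\subsection{Reduction to polynomial multiples}
The part of $\rho(Z,\cdot)$ of degree $k$ does not depend on $Z$. We impose the following conditions, together with those obtained by exchanging $Z$ and $\zeta$:
\begin{enumerate}
\item[(A)] $\rho(Z,\cdot)$ is irreducible of degree $k$ for some $Z$.
\item[(B)] $\rho(Z,\cdot)$ is squarefree for $Z$ outside an algebraic set of codimension at least $2$.
\item[(C)] The map $Z\mapsto\rho(Z,\cdot)$ is injective.
\end{enumerate}
They hold on a nonempty Zariski open subset of $\cP_k$. For (A) this is clear, since $\nu\ge2$. For (B), the forms of degree $k$ in $\nu+1\ge3$ variables that have a multiple factor form a proper closed subset of the irreducible discriminant hypersurface, and so have codimension at least $2$. For each $Z$ the linear map $\rho\mapsto\rho(Z,\cdot)$ is onto the polynomials of degree at most $k$. Hence the bad pairs $(\rho,Z)$ have codimension at least $2$, and so does their generic fiber over $\cP_k$. Finally, (C) holds as soon as the coefficients of $Z_1,\dots,Z_\nu$ in the part of bidegree $(1,k-1)$ are linearly independent forms in $\zeta$.

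\begin{Pro}\label{rational}
There is a number $D=D(n,k)$ with the following property. Let $\rho\in\cP_k$ be real and satisfy the above conditions, and let $p$ be a smooth Levi-nondegenerate point of $M=\{\rho=0\}$. Let $r$ be the least rank of a nonzero germ at $p$ vanishing on $\cM$. Then $\rk(a\rho)\le r$ for some nonzero polynomial $a$ of degree at most $D$.
\end{Pro}

\begin{proof}
By \eqref{upper}, $r\le R$. Below, ``bounded'' means bounded in terms of $n$ and $k$. Take all $\eps_j=1$, and let $\la f,g\ra$ be a germ of rank $r$ vanishing on $\cM$. The components of $f$ are linearly independent, and so are those of $g$.

\emph{Step 1. The lines spanned by $f$ and $g$ form a dual pair.} If the complement of $f$ had dimension at least $2$, it would contain a nonzero holomorphic vector $g'$ with $g'_r=0$. Then $\la f,g'\ra$ would be a nonzero germ of smaller rank vanishing on $\cM$. The same argument applies to the complement of $g$. We move to a nearby point of $M$ that is regular for this pair, hence also for the conjugate pair, and translate it to $0$. Put $y:=f/f_1$ and $y':=g/g_1$.

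\emph{Step 2. The components of $y$ and $y'$ are algebraic of bounded degree.} The map $(z,\chi)\mapsto(v(z,\chi),\xi(\chi))$ parametrizes the germ at $0$ of
$$X:=\{(Z,\xi):\rho(0,\xi)=\rho(Z,\xi)=0\}.$$
By implicit differentiation, a Segre jet of bounded weight is the restriction to $X$ of a rational function of bounded degree, with denominator a power of $\rho_w(0,\xi)$ or $\rho_\tau(Z,\xi)$. Proposition~\ref{param} thus gives polynomials $A_j(Z,\xi)$ of bounded degree such that $A_1\not\equiv0$ and $y_j(Z)=A_j/A_1$ on this germ.

Where $A_1f_1\ne0$, the points $(Z,\xi,y_j(Z))$ form a connected manifold that is open in the algebraic set
$$\{(Z,\xi,t):(Z,\xi)\in X,\ tA_1=A_j\}.$$
Its Zariski closure is an irreducible component of this set, and has bounded degree by B\'ezout's inequality. The projection of this component to $(Z,t)$ has generic rank $\nu$. The closure of the image is therefore an irreducible hypersurface of bounded degree containing the graph of $y_j$. For $y'$ use the conjugate pair.

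\emph{Step 3. The components of $y$ and $y'$ are rational.} Put $K:=\C(Z)$ and $K':=\C(\zeta)$. Reducibility is a closed condition on forms of degree $k$, so by (A), $\rho$ is irreducible as a polynomial in $\zeta$ over the algebraic closure of $K$. One of its coefficients is a nonzero constant, so it is also irreducible in $\C[Z,\zeta]$. Let $L$ be the function field of $\{\rho=0\}$. By absolute irreducibility, $K$ is algebraically closed in $L$, and likewise so is $K'$. We regard all fields as subfields of an algebraic closure of the field of meromorphic germs on $\cM$.

The algebraic extension $L(y)$ of $L$ is stable under the derivations $\partial_{z_i}-(\rho_{z_i}/\rho_w)\partial_w$ along the leaves. By Step 1 and Lemma~\ref{dim}, $y$ and its iterated derivatives have rank $r-1$. So $y'$ is the unique vector orthogonal to all of them with $y'_1=1$, and its components lie in $L(y)$. By symmetry, $L(y)=L(y')$.

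Let $\widetilde K$ and $\widetilde K'$ be the Galois closures of $K(y)/K$ and $K'(y')/K'$. The minimal polynomial of a primitive element of $K(y)/K$ remains irreducible over $L$, because $K$ is algebraically closed in $L$. Hence $L\widetilde K$ is the Galois closure of $L(y)/L$. The same holds for $L\widetilde K'$, so
\begin{equation}\label{galois}
L\widetilde K=L\widetilde K'.
\end{equation}

Let $B=\{b(Z)=0\}\subset\C^\nu$ with $b$ an irreducible polynomial. We claim that $\widetilde K/K$ is unramified over $B$. The set $\{\rho=0\}\cap(B\times\C^\nu)$ has pure dimension $2\nu-2$, and its fibers over $B$ have dimension $\nu-1$. So each of its components dominates $B$. By (B), $\rho_\zeta\ne0$ at a generic point of each component.

Some component $\Gamma$ also dominates the $\zeta$-space. Otherwise all hypersurfaces $\{\rho(Z,\cdot)=0\}$, $Z\in B$, would lie in the zero set of one nonzero polynomial $c(\zeta)$. For generic $Z\in B$, the polynomial $\rho(Z,\cdot)$ would then be a divisor of $c$ with prescribed top-degree part. There are only finitely many such divisors, which contradicts (C) since $\dim B\ge1$.

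At a generic point of $\Gamma$, the hypersurface $\{\rho=0\}$ is smooth and its projection to $Z$ is a submersion. Hence the valuation $\ord_\Gamma$ of $L$ restricts to $\ord_B$ on $K$; in particular $\ord_\Gamma b=1$. It is trivial on $K'$, because $\Gamma$ dominates the $\zeta$-space. The minimal polynomial of a primitive element of $\widetilde K'/K'$ therefore has integral coefficients and unit discriminant, so $L\widetilde K'/L$ is unramified at $\Gamma$. By \eqref{galois}, $\ord_\Gamma$ extends to an integer-valued valuation of $L\widetilde K$. Its restriction to $\widetilde K$ has ramification index $1$ over $\ord_B$. Since $\widetilde K/K$ is Galois, the claim follows.

Thus the normalization of $\C^\nu$ in $\widetilde K$ is a connected unramified covering outside an algebraic set of codimension at least $2$. The complement of such a set is simply connected, so $\widetilde K=K$. By symmetry, $\widetilde K'=K'$.

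By Steps 2 and 3, $y$ and $y'$ are rational of bounded degree. Clearing denominators in $\la y,y'\ra$ gives a nonzero polynomial of bounded degree and of rank at most $r$. It vanishes on an open subset of $\{\rho=0\}$, so it is divisible by the irreducible polynomial $\rho$.
\end{proof}

\subsection{A polynomial all of whose multiples have large rank}
Put $\theta(x):=x_1^2+\dots+x_\nu^2$ and $m:=\lfloor k/2\rfloor$, and define
$$\rho_0(Z,\zeta):=\theta(Z-\zeta)^m\,(Z_1-\zeta_1)^{k-2m}\in\cP_k.$$
For $u=\theta^j$ the next lemma is classical, see \cite{Re}.

\begin{Lem}\label{apolar}
Let $u\ne0$ be a polynomial divisible by $\theta^j$, and let $P$ be a form of degree $j$ with $P(\partial)u=0$. Then $P=0$.
\end{Lem}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Near a generic point of any component of $\{\theta=0\}$ we have $u=c\,\theta^e$ with $c$ a unit and $e\ge j$. Then
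$$P(\partial)u=\theta^{e-j}\Big(\frac{e!}{(e-j)!}\,c(x)P(2x)+O(\theta)\Big).$$
So $P$ vanishes on $\{\theta=0\}$. Since $\nu\ge2$, the form $\theta$ is squarefree, and hence divides $P$. This settles $j=1$. For $j\ge2$ write $P=\theta P'$, so that $P'(\partial)\Delta u=0$ with $\Delta=\theta(\partial)$. The polynomial $\Delta u$ is divisible by $\theta^{j-2}$. It is nonzero, because $\Delta$ is the adjoint of multiplication by $\theta$ for the Fischer inner product and is thus injective on multiples of $\theta$. By induction $P'=0$.
\end{proof}

\begin{Lem}\label{model}
For every nonzero polynomial $a(Z,\zeta)$ we have $\rk(a\rho_0)\ge R$.
\end{Lem}

\begin{proof}
Expand $a=\sum_{|\beta|\ge\mu}a_\beta(\zeta)(Z-\zeta)^\beta$, where some $a_\beta$ with $|\beta|=\mu$ is nonzero. Translating $Z$ and $\zeta$ by the same vector preserves ranks and $\rho_0$, so we may assume that this $a_\beta$ is nonzero at $0$. The lowest homogeneous part of $a\rho_0$ is then $u(Z-\zeta)$, where $u\ne0$ is a form of degree $d=k+\mu$ divisible by $\theta^m$. This part is the limit of $t^{-d}(a\rho_0)(tZ,t\zeta)$ as $t\to0$. Hence $\rk(a\rho_0)\ge\rk u(Z-\zeta)$.

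The latter rank is the dimension of the span of the translates of $u$, which is the span of all derivatives of $u$. So it equals $h_0+\dots+h_d$, where $h_j$ is the dimension of the span of the derivatives of order $j$. The number $h_j$ is the rank of the pairing $(P,P')\mapsto P(\partial)P'(\partial)u$ between forms of degrees $j$ and $d-j$, so $h_j=h_{d-j}$. By Lemma~\ref{apolar}, $h_j=\binom{\nu-1+j}{j}$ for $j\le m$. Put $m':=\lfloor(k-1)/2\rfloor$. Since $d-m'>m$, we obtain
$$\sum_{j=0}^dh_j\ \ge\ \sum_{j=0}^{m}h_j+\sum_{j=0}^{m'}h_{d-j}=\binom{\nu+m}{\nu}+\binom{\nu+m'}{\nu}=R.$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
By \eqref{upper}, a real $\rho\in\cP_k$ is a sum of at most $R$ terms $\pm|f_j|^2$. Lemma~\ref{reform} gives an embedding into a hyperquadric in $\C^N$ for every $N\ge R-1$. This is Webster's construction.

For the converse take $D$ from Proposition~\ref{rational}. The set
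$$\{(\rho,[a])\in\cP_k\times\mathbb P(\cP_D):\rk(a\rho)<R\}$$
is defined by the vanishing of minors of the coefficient matrix of $a\rho$. Its projection $\mathcal Z\subset\cP_k$ is therefore Zariski closed. By Lemma~\ref{model}, $\rho_0\notin\mathcal Z$, so $\mathcal Z$ is a proper subset. A Zariski generic real $\rho$ thus lies outside $\mathcal Z$ and satisfies the hypotheses of Proposition~\ref{rational}. For such $\rho$, every nonzero germ at $p$ vanishing on $\cM$ has rank at least $R$. An embedding of $(M,p)$ into a hyperquadric in $\C^N$ yields such a germ of rank at most $N+1$. Hence $N\ge R-1$.
\end{proof}

\end{document}
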